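\documentclass[12pt,a4paper]{article}
\usepackage{amsmath}
\newcommand{\ep}{\epsilon}
\newcommand{\Li}{\mathrm{Li}_2}
\newcommand{\cS}{{\cal S}}
\begin{document}

\begin{center}
{\bf \Large Scale-Free Infrared Safe Cross-sections in\\[0.3cm]
${\cal N}=4$ Super Yang-Mills Theory}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The collision of two massless particles of fixed energy in ${\cal N}=4$ super
Yang-Mills theory is studied at next-to-leading order for any number of colors.
A class of weighted cross-sections is constructed which are finite and depend
neither on a factorization scale nor on the definition of the incoming states.
One of them, a dijet angular distribution, is calculated analytically for narrow
jets. The fully differential one-particle cross-section is also obtained. Its
double Mellin moments are Born terms multiplied by harmonic sums of uniform
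weight two.
\end{abstract}

\section{Introduction}

Much is known today about the scattering amplitudes of ${\cal N}=4$ SYM
(supersymmetric Yang-Mills) theory, beginning with their iterative
structure~\cite{BDS}. They are, however, infrared (IR) divergent, and far less is
known about the finite quantities that can be built from them.

The situation is satisfactory when the final particles are produced by a local
operator. Energy correlations~\cite{BBEL} are then finite and involve no auxiliary
scale, and they have been calculated at both strong~\cite{HM} and weak~\cite{EEC}
coupling. A collision of two massless particles is harder, since the sum over final
states does not remove the collinear divergences of the incoming lines.

This problem was taken up by Bork, Kazakov, Vartanov and
Zhiboedov~\cite{BKVZ1,BKVZ2}, who calculated planar inclusive angular
distributions in $g^+g^+$ scattering at next-to-leading order (NLO). They canceled
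the divergences by adding splitting terms, and found that the finite parts have no
visible structure and depend on a factorization scale $Q_f$. They left open
whether observables without an external scale exist.

Later treatments of the initial state also retain a scale. The cross-sections for
the production of color singlets are known at second order, after mass
factorization~\cite{Ban}. The finite hard $S$-matrix of~\cite{HS} depends on a
renormalization scale. Correlators on AdS$_4$ are finite, but the divergences
return as logarithms in the flat-space limit~\cite{NR}. Finite energy correlators
for a two-particle initial state have been obtained in gravity~\cite{CKSZ}, where
collinear divergences are absent.

Here we show that at NLO the question of~\cite{BKVZ1} has a positive answer. It is
enough to weight the events with an IR safe function which is invariant under
boosts along the beam and has mass dimension four. We prove finiteness for this
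class and calculate one differential cross-section, eq.~(\ref{main}). We also find
the one-particle cross-section differential in both energy and angle,
eqs.~(\ref{spec}) and (\ref{mom}), and it does have a simple structure. The results
hold for every pair of incoming states and at finite $N_c$.

The construction uses several known facts. Moments of hard cross-sections factorize
into moments of parton distributions~\cite{LS}; for energy correlators resolved
into boost eigenfunctions this was used in~\cite{CRZ}. The second moment, summed
over species, is protected by momentum conservation~\cite{GW}. Our integration
methods come from the QCD calculations of one-particle~\cite{QCD} and
narrow-jet~\cite{NJA} cross-sections. To our knowledge the scale-free
cross-sections and the closed formulas below are new.

\section{The Scale-Free Observables}

We take the gauge group $SU(N_c)$ and set $\alpha=g^2N_c/4\pi$. The incoming
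particles have momenta $p_1,p_2$, with $s=2p_1p_2$. Each is in any one of the 16
states of the supermultiplet, and their colors are averaged. For an outgoing
particle we use the variables
\begin{equation}
x_i=\frac{2p_2p_i}{s},\qquad y_i=\frac{2p_1p_i}{s},\qquad w_i=1-x_i-y_i,\qquad
p_{Ti}^2=s\,x_iy_i ,
\end{equation}
and also the rapidity $\eta_i$. A bar over a fraction means $\bar z=1-z$. The
observable is $\Sigma=\sum_n\int d\sigma_{2\to n}\,\cS_n$, where the measurement
function $\cS_n$ depends only on the final momenta.

The first ingredient is the sum over the final species, done by the index method
of~\cite{super}. In an MHV superamplitude each of the four $SU(4)_R$ indices is
carried by two legs $i,j$. It contributes $|s_{ij}|=2p_ip_j$ to the squared
amplitude, and nothing else depends on the species. Fix the incoming states. If a
given index is carried by both of them, by particle 1 only, or by neither, the sum
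over the final legs gives, respectively,
\begin{equation}\label{sum}
s,\qquad \sum_{j\ge3}2p_1p_j=s,\qquad \sum_{3\le i<j}2p_ip_j=s .
\end{equation}
The total factor is therefore always $s^4$. The same is true for anti-MHV
amplitudes, and no others occur at NLO. Hence $\Sigma$ \textit{does not depend on
the incoming species}.

The second ingredient is the splitting function. By (\ref{sum}) only its sum over
the species entering the hard process is needed. This is the universal
kernel~\cite{KL}\footnote{We use $S_k(n)=\sum_{m\ge1}[m^{-k}-(m+n)^{-k}]$ and
$\zeta_2=\pi^2/6$.}
\begin{equation}\label{P}
P(z)=\frac{2}{z(1-z)_+},\qquad \int_0^1dz\,z^{j-1}P(z)=-2S_1(j-2).
\end{equation}
If $E$ is the energy of one beam and $\Sigma_0(E)$ is the Born cross-section, the
dependence on the factorization scale of that beam is
\begin{equation}\label{Qdep}
\frac{\partial\Sigma}{\partial\log Q_f^2}
=-\frac{\alpha}{2\pi}\int_0^1dz\,P(z)\,\Sigma_0(zE).
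\end{equation}
\textit{For a given measurement function, this vanishes at all energies up to some
$E_{max}$ if and only if $\Sigma_0(E)$ is proportional to $E$ in that range.}

Sufficiency is (\ref{P}) at $j=2$. For necessity put $E_{max}=1$ and
$h(E)=E\,\partial_E(\Sigma_0/E)$. We assume $|h|\le CE^{\nu-1}$ with some
$0<\nu<1$, the natural condition for (\ref{Qdep}) to converge, and set $h=0$ for
$E>1$. Changing the order of integration, the vanishing of (\ref{Qdep}) says that
\[
\Psi(E)=-\int_0^E\frac{dt}{t}\,h(t)\log(1-t/E)
\]
is zero for $E\le1$. For $E>1$ this function is $O(1/E)$. In the strip
$1-\nu<\mathrm{Re}\,n<1$ the Mellin transforms, taken with $E^{n-1}dE$, obey
$\tilde\Psi(n)=\tilde h(n)\sum_{m\ge1}1/(m(m-n))$. For $\mathrm{Re}\,n\le1-\nu/2$
the left side is analytic and bounded, and the real part of the sum is at least
$\nu/(2|1-n|^2)$. In the complementary half-plane $\tilde h$ is analytic and
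bounded. So $\tilde h$ extends to an entire function of polynomial growth. It
tends to zero as $n\to+\infty$, and therefore $h=0$.

We thus need a cross-section that grows like $s$. This leads to the following
\textit{admissible} measurement functions.
\begin{enumerate}
\item $\cS_n$ is invariant under boosts along the beam and rotations around it, and
is homogeneous of degree four. For two particles
\begin{equation}
\cS_2=2p_T^4\,\varphi(\xi),\qquad
\xi=\frac{1-\cos\theta}{2}=\frac1{1+e^{\eta_3-\eta_4}},
\end{equation}
where $\theta$ is the scattering angle and $\varphi(\xi)=\varphi(\bar\xi)$ is
smooth on $[0,1]$.
\item $\cS_n$ is insensitive to soft and collinear emission~\cite{KS}. At NLO we
require, for some $0<\gamma\le1$,
\begin{equation}\label{safe}
\big|\cS_3-2(E_T/2)^4\varphi(\xi)\big|\le CE_T^4\,\delta^\gamma,\qquad
\delta=\min_{i\ne j}\,(p_{Ti}/E_T,\ R_{ij}).
\end{equation}
Here $E_T=\sum_ip_{Ti}$, $R_{ij}$ is the distance in rapidity and azimuth, and
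$\xi$ is formed from the rapidities of the two particles with the largest $p_T$.
\end{enumerate}
The factor $p_T^4$ also removes the Rutherford singularity, so no angular cut is
needed. The simplest example is $\cS_n=E_T^4$, which contains no parameter at all.

Two more examples use jets. We take the anti-$k_t$ algorithm~\cite{akt} with radius
$R<1$, addition of four-momenta and no cut on $p_T$. At our order two partons are
merged when $R_{ij}<R$. With $I,J$ running over the jets, we define
\begin{equation}\label{obs}
\cS^{jet}=\sum_Ip_{TI}^4,\qquad
\cS^{dijet}=\sum_{I\ne J}p_{TI}^2\,p_{TJ}^2\;
\varphi\Big(\frac{y_I}{y_I+y_J}\Big).
\end{equation}
For massless jets the argument of $\varphi$ is $(1-\cos\theta)/2$, with $\theta$
the angle between jet $I$ and beam 1 in the rest frame of the pair. We write
$\Sigma^{dijet}=\int d\xi\,\varphi(\xi)\,d\Sigma/d\xi$. The symmetric function
$d\Sigma/d\xi$ is our counterpart of the angular distributions of~\cite{BKVZ1}.

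\section{Calculation of the Weighted Cross-sections}

As in~\cite{BKVZ1}, the states are four-dimensional and the integrals are taken in
$D=4-2\ep$ dimensions. We define
\begin{equation}
\sigma_0=\frac{2\pi\alpha^2}{(N_c^2-1)s},\qquad \sigma_\ep=N_\ep\sigma_0,\qquad
\alpha_\ep=N_\ep\frac{\alpha}{2\pi},\qquad
N_\ep=\frac{(4\pi\mu^2/s)^\ep}{\Gamma(1-\ep)} .
\end{equation}
For $n=4,5$ legs the color sum of a squared tree amplitude is exactly
$g^{2n-4}N_c^{n-2}(N_c^2-1)$ times the sum of the squared partial
amplitudes~\cite{MP}. We write $x,y,w$ for $x_3,y_3,w_3$. The two-particle phase
volume is $N_\ep(xy)^{-\ep}\delta(w)dxdy/8\pi$, and (\ref{sum}) gives
\begin{equation}\label{born}
d\sigma_{2\to2}=\frac{\sigma_\ep}{2!}\,B\,(xy)^{-\ep}\delta(w)\,dxdy,\qquad
B=\frac1{x^2}+\frac1{y^2}+\frac1{x^2y^2}.
\end{equation}
The one-particle spectrum $d\sigma/dxdy$ counts every final particle, which removes
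the $2!$. The Born value of $d\Sigma/d\xi$ is
$\sigma_\ep s^2\tau^{-\ep}\beta(\xi)$, where
\begin{equation}
\tau=\xi\bar\xi,\qquad \beta(\xi)=1+\xi^2+\bar\xi^2=2(1-\tau).
\end{equation}

\subsection{Virtual part}

For a color ordering with channels $s_1,s_2$, in units of $s$, the ratio of the
one-loop amplitude to the tree is~\cite{GSB}
\[
\frac{\alpha_\ep}{2}\Big[-\frac2{\ep^2}\big((-s_1)^{-\ep}+(-s_2)^{-\ep}\big)
+\log^2\frac{-s_1}{-s_2}+\pi^2\Big]+O(\ep).
\]
The three double traces have equal coefficients~\cite{BK}. Their interference with
the tree, like the interference of different single traces, is proportional to the
sum of all the tree partial amplitudes, which is zero. So for any $N_c$, with
$u=\log x$ and $v=\log y$,
\begin{align}
\Big(\frac{d\sigma}{dxdy}\Big)_{Virt}&=\sigma_\ep\alpha_\ep(xy)^{-\ep}\delta(w)\,V,
\nonumber\\
V&=B\Big(-\frac4{\ep^2}+6\zeta_2\Big)
+\frac2\ep\Big(\frac u{x^2}+\frac v{y^2}+\frac{u+v}{x^2y^2}\Big)
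-\frac{2uv}{x^2y^2}.\label{virt}
\end{align}

\subsection{Real emission}

The MHV and anti-MHV amplitudes contribute equally, and
\begin{equation}\label{T}
d\sigma_{2\to3}=\frac{\sigma_\ep\alpha_\ep}{3!}\,T\,d\Phi,\qquad
T=\sum_{(ijk)}\frac1{x_iw_iy_k}\Big(\frac1{w_k}+\frac1{y_ix_j}\Big).
\end{equation}
The sum runs over the permutations of $(345)$. Since $w_k=s_{ij}/s$, its twelve
terms are the twelve squared Parke-Taylor denominators. The measure is
\begin{equation}\label{dPhi}
d\Phi=(xyw)^{-\ep}\,dx\,dy\,d\omega ,
\end{equation}
where $d\omega$ is the invariant measure for the direction ${\bf n}$ of particle 4
in the rest frame of $p_4+p_5$. It is normalized so that, for any axis
${\bf n}_i$, the variable $e_i=(1-{\bf n}_i{\bf n})/2$ has the distribution
$(e_i\bar e_i)^{-\ep}de_i$. We need the integrals~\cite{vN}
\begin{gather}
\int\frac{d\omega}{e_i}=-\frac r\ep,\qquad
\int\frac{d\omega}{e_ie_j}=\frac{2r}{\kappa}I(\kappa),\qquad
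\kappa=\frac{1-{\bf n}_i{\bf n}_j}2,\label{vN}\\
I(\kappa)=-\frac{\kappa^{-\ep}}{\ep}\big[1+\ep^2\Li(\bar\kappa)+O(\ep^3)\big],
\qquad r=\frac{\Gamma(1-\ep)^2}{\Gamma(1-2\ep)}=1-\zeta_2\ep^2+O(\ep^3).\nonumber
\end{gather}

\medskip\noindent 1. One detected particle.

Now let $(ijk)$ be a permutation of $(123)$. We measure the invariants in units of
$s$, with the signs they have when all legs are outgoing, and put
\[
t_1=s_{23}=-x,\quad t_2=s_{13}=-y,\quad t_3=s_{12}=1,\qquad d_i=t_i-w=-t_j-t_k .
\]
Then $s_{i4}=d_ie_i$ and $s_{i5}=d_i\bar e_i$. With $\kappa_k=t_it_j/(d_id_j)$ and
$\bar\kappa_k=t_kw/(d_id_j)$, eq.~(\ref{vN}) reads
\[
\int\frac{d\omega}{s_{i4}s_{j4}}=\frac{2rI(\bar\kappa_k)}{t_kw},\qquad
\int\frac{d\omega}{s_{i4}s_{j5}}=\frac{2rI(\kappa_k)}{t_it_j}.
\]
Sorting the orderings by whether 4 and 5 are adjacent, we have
\[
T=\sum_{(ijk)}\frac1{s_{j4}s_{i5}}
\Big(\frac1{t_it_jw}+\frac1{t_ks_{k4}s_{k5}}\Big).
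\]
The second term is reduced to two denominators by $s_{k4}+s_{k5}=d_k$,
$s_{i5}-s_{j4}-s_{k4}=t_i$ and the same relation with $4\leftrightarrow5$. This
gives
\begin{gather}
\int d\omega\,T=4r\sum_{k=1}^3\big[C_kI(\kappa_k)+D_kI(\bar\kappa_k)\big],\\
C_k=\frac1{t_i^2t_j^2}\Big(\frac1w+\frac1{t_k}-\frac1{d_i}-\frac1{d_j}\Big),\qquad
D_k=\frac1{t_k^2w}\Big(\frac1{t_id_i}+\frac1{t_jd_j}\Big).\nonumber
\end{gather}
The poles in $d_i$ cancel in the sum of the two coefficients:
\begin{equation}\label{K}
C_k+D_k=K_i+K_j-K_k,\qquad K_i=\frac{t_j^2+t_k^2+d_i^2}{x^2y^2w}.
\end{equation}
Indeed, multiplied by $x^2y^2w$, both sides equal
$4t_k^2+2t_k(t_i+t_j)-2t_it_j$. At $w=0$ one has $wK_i=w\sum_kC_k=B$ and
\[
wD_1=\frac1{x^2}+\frac1{x^2y^2},\qquad wD_2=\frac1{y^2}+\frac1{x^2y^2},\qquad
wD_3=\frac1{x^2}+\frac1{y^2}.
\]
Near this boundary the $C$ terms behave as $w^{-1-\ep}$ and the $D$ terms as
$w^{-1-2\ep}$. Expanding in $\ep$ we get\footnote{If $f\simeq(A\log w+A')/w$ at
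small $w$, then $[f]_+$ is the limit of
$\theta(w-w_0)f+\delta(w)(\frac12A\log^2w_0+A'\log w_0)$ as $w_0\to0$.}
\begin{multline}\label{real1}
\Big(\frac{d\sigma}{dxdy}\Big)_{Real}=\sigma_\ep\alpha_\ep(xy)^{-\ep}
\bigg\{\frac{\delta(w)}{\ep^2}
\Big[2rB+\sum_kwD_k\Big(\frac{t_k}{t_it_j}\Big)^{-\ep}\Big]\\
+2\Big[\sum_iK_i\Big(-\frac1\ep+\log w+2\log\frac{t_i}{d_i}\Big)
+\sum_kD_k\log\frac{t_kw}{t_it_j}\Big]_+\bigg\}.
\end{multline}

\medskip\noindent 2. Two detected particles.

We first evaluate $\cS^{dijet}$ with each parton counted as a jet. The merging is
added in the next subsection. It is convenient to integrate at fixed $y_3,y_4$,
and a symmetry of the phase space allows us to use (\ref{vN}) again.

The axes ${\bf n}_1,{\bf n}_2,{\bf n}_3$ are coplanar. Let $n_\perp$ be the
component of ${\bf n}$ normal to them. Then
$d\omega\propto|n_\perp|^{-1-2\ep}d^2n_\parallel$ and
$dx_4dy_4=\frac12\sqrt{xyw}\,d^2n_\parallel$. So
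$d\Phi\propto\Delta^{-1/2-\ep}dx_3dy_3dx_4dy_4$, where
\begin{equation}\label{Delta}
\Delta=xyw\,n_\perp^2=4x_3y_3x_4y_4-(1-x_3-x_4-y_3-y_4+x_3y_4+x_4y_3)^2
\end{equation}
is $16/s^2$ times the squared area of the triangle of transverse momenta. This is
symmetric under $x_3\leftrightarrow y_4$, which interchanges the rows and columns
of the array $(x_i,y_i,w_i)$. Consequently
\begin{equation}
d\Phi=(y_3y_4y_5)^{-\ep}dy_3\,dy_4\,d\omega,\qquad x_i=\bar y_ie_i,\qquad
w_i=\bar y_i\bar e_i,
\end{equation}
with new axes obeying $(1-{\bf n}_i{\bf n}_j)/2=y_k/(\bar y_i\bar y_j)$ for
permutations of $(345)$.

The six ordered pairs cancel the $3!$, and the function to be integrated over
$d\omega$ is
\begin{multline*}
x_3x_4T=\frac{x_4}{y_5w_3w_5}+\frac1{y_3y_5w_3}+\frac{x_4}{y_4w_3w_4}
+\frac{x_4}{y_3y_4w_3x_5}\\
+\frac{x_3x_4}{y_3x_5w_5w_3}+\frac{x_4}{y_4y_5x_5w_5}+(3\leftrightarrow4).
\end{multline*}
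We use $x_i+w_i=\bar y_i$ and $x_4=w_3+w_5-y_4=y_3+w_3-x_5$. In the ratio
$x_4/(x_5w_5)$ we replace $x_4$ by its average around ${\bf n}_5$, which is
$(y_3w_5+y_4y_5x_5)/\bar y_5^2$. The remaining denominators are $w_3w_5$,
$w_3w_4$, $w_3x_5$, $w_3$, $w_5$ and $x_5$. In this order they produce the
coefficients $A_1,\dots,A_6$ below. Setting $y_3=z\xi$, $y_4=z\bar\xi$,
$y_5=\bar z$ and ${\cal C}=\sigma_\ep\alpha_\ep s^2\tau^{-\ep}$, we find
\begin{multline}\label{real2}
\Big(\frac{d\Sigma}{d\xi}\Big)_{Real}={\cal C}\,r\int_0^1dz\,(z^2\bar z)^{-\ep}
\Big[2A_1I\Big(\frac{\bar\xi}{\bar y_3}\Big)
+A_2I\Big(\frac{\bar z}{\bar y_3\bar y_4}\Big)\\
+2A_3I\Big(\frac{\xi\bar z}{\bar y_3}\Big)-\frac{A_4+A_5+A_6}{\ep}\Big]
+(\xi\leftrightarrow\bar\xi),
\end{multline}
\begin{align*}
A_1&=-\frac{\tau z^3}{\bar z}-z\bar\xi\bar y_3,&
A_4&=z(1+z\xi)\Big(\frac1{\bar z}-\frac2{\bar y_3}\Big),\\
A_2&=\frac{z^2(1-2\tau z)}{\bar z},&
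A_5&=\tau\Big(\frac1{\bar z}+1-2z\Big)+z\bar\xi^2,\\
A_3&=\frac{z(1+\bar\xi\bar y_3)}{\bar z},&
A_6&=1+\bar\xi-\tau(1+z)+\frac{\xi^2}{\bar z}.
\end{align*}
These coefficients obey three identities, which express collinear factorization at
$w_3=0$, $w_5=0$ and $x_5=0$:
\begin{gather}
A_0\equiv A_1+A_2+A_3+A_4=\frac{2z^2\bar\xi\beta(y_3)}{\bar y_3\bar z}
=\frac{4z-4\tau z^3}{\bar z}-\frac{4z}{\bar y_3},\label{ids}\\
A_1+A_5+(\xi\leftrightarrow\bar\xi)=2\tau\beta(z),\qquad
A_3+A_6+(\xi\leftrightarrow\bar\xi)=\frac{2\beta(\xi)}{\bar z}.\nonumber
\end{gather}

\subsection{Splitting and merging}

A splitting term is the convolution of the Born cross-section (\ref{born}) with
$(\alpha_\ep/\ep)(s/Q_f^2)^\ep P(z)$. For the one-particle spectrum there are three
such terms. The delta function fixes $z=x/\bar y$ and $z=y/\bar x$ for the beams,
and $z=x+y$ for the detected particle. Their sum is
\begin{multline}\label{split1}
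\Big(\frac{d\sigma}{dxdy}\Big)_{Split}=\sigma_\ep\alpha_\ep(xy)^{-\ep}\,
\frac2\ep\Big(\frac s{Q_f^2}\Big)^\ep\\
\times\Big\{\big[K_1+K_2+(x+y)^{2\ep}K_3\big]_+-B(u+v)\delta(w)\Big\}.
\end{multline}

An admissible observable has only the two initial terms. Its $D$-dimensional Born
cross-section scales as $z^{1-\ep}$, so
\begin{equation}\label{split2}
\Sigma_{Split}=-\frac{4\alpha_\ep}{\ep}\Big(\frac s{Q_f^2}\Big)^\ep
S_1(-\ep)\,\Sigma_0=4\zeta_2\,\frac\alpha{2\pi}\,\Sigma_0+O(\ep).
\end{equation}
Both the pole and $Q_f$ have disappeared.\footnote{The constant must be kept. It
arises because in $D$ dimensions the degree which makes $\Sigma_0\propto s$ is
$4+2\ep$. If the weight is continued with that degree, the splitting terms vanish
identically and the same constant comes from the collinear pole of the real
emission.}

It remains to merge the partons into jets. A parton splits within its jet, with
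fractions $q$ and $\bar q$, if their relative transverse momentum is below
$q\bar qp_TR$. For small $R$ the probability of this is~\cite{NJA}
\begin{equation}\label{cone}
\frac{\alpha_\ep\,dq}{q\bar q}\int_0^{(q\bar qp_TR)^2}\frac{dk^2}{k^2}
\Big(\frac{k^2}s\Big)^{-\ep}
=-\frac{\alpha_\ep}\ep\Big(\frac{R^2p_T^2}s\Big)^{-\ep}(q\bar q)^{-1-2\ep}dq .
\end{equation}
It multiplies the difference between the merged and the unmerged weights. This
difference vanishes when either parton is soft, so (\ref{cone}) contains the whole
pole. Terms linear in the separation of the two partons average to zero, and the
error is $O(R^2)$.

For $\cS^{dijet}$, if the spectator has $y=Y$, the difference is
\[
2p_T^4\Big[\varphi(Y)-q^2\varphi\Big(\frac Y{Y+q\bar Y}\Big)
-\bar q^2\varphi\Big(\frac Y{Y+\bar q\bar Y}\Big)-q^2\bar q^2\varphi(q)\Big].
\]
The two middle terms contribute equally, and in them we put $Y=z\xi$ and
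$q\bar Y=z\bar\xi$. This gives
\begin{multline}\label{merge}
\Big(\frac{d\Sigma}{d\xi}\Big)_{Merge}={\cal C}\,\frac{(R^2\tau)^{-\ep}}\ep
\bigg\{\beta(\xi)\frac{1-4\zeta_2\ep^2}{\ep}\\
+\int_0^1dz\Big[A_0\Big(\frac{z^2\bar z}{\bar y_3}\Big)^{-2\ep}
+\tau\beta(z)(z\bar z)^{-2\ep}\Big]\bigg\}+(\xi\leftrightarrow\bar\xi).
\end{multline}
For a one-jet weight of degree $m+1$ the required integral is
\begin{equation}\label{merge1}
\int_0^1dq\,\frac{1-q^{m+1}-\bar q^{m+1}}{(q\bar q)^{1+2\ep}}
=2S_1(m)+\ep\big[2S_1(m)^2+6S_2(m)\big]+O(\ep^2).
\end{equation}
Here and below we use
\begin{equation}\label{plus}
\int_0^1dz\,z^n\Big[\frac{\{1,\ \log\bar z,\ \log z\}}{\bar z}\Big]_+
=\Big\{-S_1(n),\ \frac{S_1(n)^2+S_2(n)}2,\ S_2(n)-\zeta_2\Big\}.
\end{equation}

\section{Finite Cross-sections in ${\cal N}=4$ SYM}

\subsection{Dijet angular distribution}

We add (\ref{virt}), (\ref{real2}), (\ref{split2}) and (\ref{merge}), omitting the
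common factor ${\cal C}$. In this subsection $u=\log\xi$, $v=\log\bar\xi$,
$\beta=\beta(\xi)$ and $\Lambda=\log(R^2\tau)$. The sum has three parts.

First take the singularities $\bar z^{-1-\ep}$ and $\bar z^{-1-2\ep}$ with their
coefficients evaluated at $z=1$. Together with the first term of (\ref{merge}) they
integrate to
\begin{multline*}
\frac1{\ep^2}\Big\{2\beta r+(1-2\tau)\tau^\ep
+2\beta(1-4\zeta_2\ep^2)(R^2\tau)^{-\ep}\\
+\big[(1+\bar\xi^2-\beta R^{-2\ep})(\xi/\bar\xi)^{-\ep}
+(\xi\leftrightarrow\bar\xi)\big]\Big\}.
\end{multline*}
The poles are $4\beta/\ep^2-2(u+v+\bar\xi^2u+\xi^2v)/\ep$. They cancel those of the
virtual term $\tau^2V$, leaving
\begin{equation}\label{endp}
\beta\,(2\Lambda\log\tau-\log^2\tau-4\zeta_2)-4\tau uv .
\end{equation}

Second, by (\ref{ids}) the only pole left at $z<1$ is $-2\beta/(\ep\bar z)$. After
the subtraction just made, it contributes
\[
-\frac{2\beta}\ep\int_0^1dz\,(z^{-2\ep}-1)\,\bar z^{-1-\ep}=-4\zeta_2\beta+O(\ep).
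\]
This is the initial-state collinear term. It is finite, and it cancels
(\ref{split2}).

Third, the finite remainder is $\int_0^1dz\,[f]_++(\xi\leftrightarrow\bar\xi)$,
with the plus prescription in $\bar z$ and
\begin{multline*}
f=2vA_1+2uA_3+2A_4\log\bar y_3+(A_2+2A_3)\log\bar z\\
-2A_0\log z-\big(A_0+\tau\beta(z)\big)(\Lambda+\log\bar z).
\end{multline*}
Besides (\ref{plus}) and polynomial moments of $\log\bar y_3$, it requires only
\begin{gather*}
\int_0^1\frac{dz}{\bar y_3}\{1,\ \log\bar y_3,\ \log z,\ \log\bar z\}
=-\frac1\xi\Big\{v,\ \frac{v^2}2,\ \Li(\xi),\ \Li(\xi)+\frac{v^2}2\Big\},\\
\int_0^1dz\,\frac{\log\bar y_3-v}{\bar z}=\Li(\xi)+\frac{v^2}2 .
\end{gather*}
Adding (\ref{endp}) we arrive at
\begin{equation}\label{main}
\frac{d\Sigma}{d\xi}=\frac{2\pi\alpha^2s}{N_c^2-1}\Big\{1+\xi^2+\bar\xi^2
+\frac\alpha{2\pi}\big[F(\xi)+F(\bar\xi)+O(R^2)\big]\Big\},
\end{equation}
\begin{align*}
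F(\xi)={}&\log(R^2\tau)\Big[4(1-\tau)\log\bar\xi+4-9\tau
-\frac{4(\xi+\log\bar\xi)}{\xi^2}\Big]\\
&+(1-\tau)(4\zeta_2-\log^2\tau)-2\tau\log\xi\log\bar\xi\\
&+\Big(1+\xi+\frac2{\xi^2}\Big)\log^2\bar\xi
+\Big(2+2\xi-\frac{12}{\xi^2}\Big)\Li(\xi)\\
&-\Big(\frac{10}{\xi^2}-\frac{11}\xi+1+4\xi-\frac{22}3\tau\Big)\log\bar\xi
+\frac2\xi-4+\frac{83}6\tau .
\end{align*}
The apparent poles at $\xi=0$ cancel. The only dimensionful quantity in
(\ref{main}) is $s$. Finiteness and the absence of $Q_f$ are exact in $R$; small
$R$ was used only to obtain the closed form.

\subsection{General admissible observables}

Let $\cS$ be admissible, and let $\cS^{dijet}$ have the same $\varphi$ and any
fixed $R$. The latter obeys (\ref{safe}) with $\gamma=1$. The two weights agree on
two-particle states, so the virtual and splitting terms drop out of their
difference:
\begin{equation}\label{gen}
\Sigma=\Sigma^{dijet}+\frac{\sigma_0}{3!}\,\frac\alpha{2\pi}
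\int d\Phi\;T\,(\cS_3-\cS_3^{dijet}).
\end{equation}
We show that this integral converges absolutely at $\ep=0$, including the regions
of large rapidity. One has $w_k\ge C\min(1,R_{ij}^2)\,x_jy_i$, and by transverse
momentum conservation at most one $R_{ij}$ is below 1. Each term of (\ref{T}) is
therefore bounded by a constant times $\rho^{-2}\prod_i(x_iy_i)^{-1}$, where
$\rho=\min(1,R_{ij})$.

Let particle 5 have the smallest transverse momentum and put $k=p_{T5}/E_T$. Then
$p_{T3},p_{T4}\ge E_T/4$. Up to bounded factors
$d\Phi=(E_T^4/s^2)\,d^2k\,d\eta_{34}d\eta_{35}$, with $\eta_{ij}=\eta_i-\eta_j$.
From $s\ge p_{Ti}p_{Tj}e^{|\eta_{ij}|}$ we get
\[
\frac{E_T^2}s\le C\min\Big(e^{-|\eta_{34}|},\frac{e^{-|\eta_{35}|}}k\Big)
\le Ck^{-\gamma/4}e^{-\gamma(|\eta_{34}|+|\eta_{35}|)/4}.
\]
Since $\delta^\gamma\le(k\rho)^{\gamma/2}$, the integral in (\ref{gen}) is bounded
by
\[
Cs^2\int_{k<1}\frac{d^2k\;d\eta_{34}\,d\eta_{35}}{k^{2-\gamma/4}\,\rho^{2-\gamma/2}}
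\,e^{-\gamma(|\eta_{34}|+|\eta_{35}|)/4}<\infty .
\]
Thus \textit{every admissible cross-section is finite at NLO, is independent of
$Q_f$, and equals $s$ times a pure number}.

Now replace the incoming particles by coherent states with arbitrary parton
distributions $g_l(z)$ and $g'_l(z)$, where $l$ labels the species. Because
$\Sigma$ is linear in $s$ and blind to species,
\begin{equation}\label{indep}
\sum_{l,l'}\int dz_1dz_2\,g_l(z_1)\,g'_{l'}(z_2)\,\Sigma(z_1z_2s)=\Sigma(s).
\end{equation}
We have used only that the partons carry all the momentum,
$\sum_l\int dz\,zg_l(z)=1$. The result is therefore the same for every such
definition of the asymptotic states.

\subsection{One-particle spectrum}

All poles cancel in the sum of (\ref{virt}), (\ref{real1}) and (\ref{split1}). With
$\ell=\log(s/Q_f^2)$, and again $u=\log x$, $v=\log y$, we obtain
\begin{align}
\frac1{\sigma_0}\frac{d\sigma}{dxdy}={}&\delta(w)\Big\{B+\frac\alpha{2\pi}
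\Big[B\big(u^2+v^2+4\zeta_2-2\ell(u+v)\big)-\frac{4uv}{x^2y^2}\Big]\Big\}
\nonumber\\
&+\frac\alpha\pi\Big[(K_1+K_2+K_3)(\ell+\log w)+2K_1\log\frac x{\bar y}
+2K_2\log\frac y{\bar x}\nonumber\\
&\qquad\quad+D_1\log\frac{xw}y+D_2\log\frac{yw}x+D_3\log\frac w{xy}\Big]_+ .
\label{spec}
\end{align}

The structure of this formula is best seen in the moments
$M(a,b)=\int x^ay^b\,d\sigma$, which converge for $a,b>1$. We group with each $K_i$
those terms of $D_j$ and $D_k$ which contain $1/d_i$. Let $X+Y=1$, and let $B,u,v$
now refer to $X,Y$. In the first group we put $x=zX$, $y=Y$ and get
\[
\frac{2\,dz\,dX}{\bar z}\Big[\frac B{z^2}(\ell+u+\log\bar z+2\log z)
+\frac{\log(\bar z/z)-v}{zX^2}+\frac{\log(\bar z/z)+v}{zX^2Y^2}\Big].
\]
The second group is its mirror image. In the third we put $x=zX$, $y=zY$ and get
\[
\frac{2\,dz\,dX}{\bar z}\Big[\frac Bz(\ell+\log\bar z)
+\frac{\log\bar z+u-v}{z^2X^2}+\frac{\log\bar z+v-u}{z^2Y^2}\Big].
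\]
In the first group $w=X\bar z$. Passing to the plus prescription in $\bar z$ adds
the boundary term $A'u-Au^2/2$ for an integrand $(A\log\bar z+A')/\bar z$, and
likewise in the second group. The NLO coefficient of $\delta(w)$ then becomes
\[
4\zeta_2B+\frac{v^2+(u-v)^2}{X^2}+\frac{u^2+(u-v)^2}{Y^2}+\frac{u^2+v^2}{X^2Y^2}.
\]
All the $z$ integrals are of the form (\ref{plus}). With $m=a+b-1$ we find
\begin{equation}\label{mom}
M(a,b)=\sigma_0\int_0^1dX\,X^aY^b\Big\{B+\frac\alpha{2\pi}
\big[H+(a,X\leftrightarrow b,Y)\big]\Big\},
\end{equation}
\begin{align*}
H={}&B\Big[S_1(a-2)^2+5S_2(a-2)-2(u+\ell)S_1(a-2)\\
&\qquad+\tfrac12S_1(m)^2+\tfrac12S_2(m)-\ell S_1(m)\Big]\\
&+\frac1{X^2}\Big[\big(S_1(a-1)+v\big)^2-S_2(a-1)\\
&\qquad+\big(S_1(m-1)+v-u\big)^2+S_2(m-1)-2\zeta_2\Big]\\
&+\frac1{X^2Y^2}\Big[\big(S_1(a-1)-v\big)^2-S_2(a-1)\Big].
\end{align*}
The last integral is an Euler beta function, on which $u$ and $v$ act as
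derivatives. So \textit{each of the three Born terms is multiplied by a combination
of $S_1$, $S_2$, $\zeta_2$ and $\ell$ of uniform weight two}.

These moments supply further scale-free quantities. A change of the incoming
distributions, or a species-independent change of the fragmentation, multiplies
$M(a,b)$ by a factor $Z_1(a)Z_2(b)Z_3(a+b)$. The $\ell$ terms in (\ref{mom}) are of
this form. All such factors cancel in
\begin{equation}\label{hex}
\frac{M(a,b+1)\,M(a+1,b-1)\,M(a-1,b)}{M(a+1,b)\,M(a-1,b+1)\,M(a,b-1)},\qquad a,b>2 .
\end{equation}
These ratios involve no jets, and (\ref{mom}) gives them at NLO without
approximation.

\subsection{Checks}

The two calculations above test each other. At $a=b=2$ eq.~(\ref{mom}) gives
$M/\sigma_0=\frac53+\frac\alpha{2\pi}(\frac{1165}{54}-\frac{55}9\ell)$. To pass
from particles to jets we replace the final-state splitting term by (\ref{cone})
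and (\ref{merge1}). This adds
$B\,[2S_1(m)(\ell+\log(R^2XY))-2S_1(m)^2-6S_2(m)]$ to the square bracket in
(\ref{mom}), so that
\begin{equation}\label{jet}
\Sigma^{jet}=\frac{2\pi\alpha^2s}{N_c^2-1}\Big\{\frac53+\frac\alpha{2\pi}
\Big[\frac{55}9\log R^2-\frac{857}{54}+O(R^2)\Big]\Big\}.
\end{equation}
On the other hand, from (\ref{main}),
\[
\int_0^1d\xi\,[F(\xi)+F(\bar\xi)]=\frac{55}9\log R^2-\frac{749}{54}+4\zeta_2 .
\]
The two corrections differ by $2+4\zeta_2$, and this number can be found directly.
By Heron's formula, at $\varphi=1$ the difference $\cS^{dijet}-\cS^{jet}$ equals
$s^2\Delta$ for three jets and zero for two. In four dimensions
$\int d\omega\,n_\perp^2/(e_ie_j)=-2\log\kappa/\bar\kappa$. Keeping one permutation
in (\ref{T}), we get
\[
\frac1{3!}\int d\Phi\,T\Delta
=-2\int\frac{dx\,dy}w\Big(\log\frac x{\bar y(x+y)}
+\log\frac{xy}{\bar x\bar y}\Big)=2+4\zeta_2 ,
\]
as required.

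We can also compare with~\cite{BKVZ1}. If the state of particle 3 is fixed, each
sum in (\ref{sum}) becomes $s$ times one of $0,1,x,\bar x,y,\bar y,w,\bar w$. The
spectrum of an identified particle is thus (\ref{spec}) times a polynomial. The
splitting terms acquire the same polynomial, since they are collinear limits of the
same squared amplitudes. For $g^+g^+\to g^++\mathrm{anything}$ it is
$\frac12+\frac12(x+y)^4$, the two terms being the MHV and the anti-MHV parts.

Integrating the second part over $x+y$ at fixed $c=(x-y)/(x+y)$, with $\ell=0$, we
recover all the logarithmic and rational terms of the anti-MHV cross-section
of~\cite{BKVZ1}, normalized to its Born term. In the $\pi^2$ term we find
$2c^2+10$ in place of $3c^2+13$. The difference is a constant times the Born term.
It equals the effect of one factor $e^{\gamma_E\ep}/\Gamma(1-\ep)$ in the relative
normalization of the real and virtual parts, which is why we have kept $N_\ep$
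explicit throughout.

\section{Discussion}

A factorization scale is not an inevitable feature of two-particle scattering in
${\cal N}=4$ SYM theory. A boost invariant weight of degree four probes each beam
only through its total momentum, which collinear radiation cannot change. Maximal
supersymmetry enters through (\ref{sum}). In QCD the same weights would leave a
dependence on how the momentum is shared between quarks and gluons.

The real emission is also simpler than the angular distributions
of~\cite{BKVZ1,BKVZ2} suggest. By the identity (\ref{K}) it splits into three
pieces, each elementary in its own momentum fraction. The moments respect all three
fractions at once. An integration over energy at a fixed angle respects only one of
them, and this hides the structure.

Our derivations are limited to NLO. The closed forms (\ref{main}) and (\ref{jet})
neglect $O(R^2)$, and for $E_T^4$ we have proved finiteness but have not evaluated
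the integral (\ref{gen}). There is a reason to expect the independence of $Q_f$ to
persist in higher orders. The 256 incoming states form one irreducible
supermultiplet, and a weight blind to species commutes with the supercharges. The
DGLAP equation and the momentum sum rule would then remove $Q_f$ order by order.
This argument assumes collinear factorization in a supersymmetric scheme and
convergence at large rapidities, and we have proved neither beyond NLO. If both
hold, $\Sigma/s$ for the weight $E_T^4$ is a function of the coupling and $N_c$
alone, and it would be of interest to find it at strong coupling.

\end{document}
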